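\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\renewcommand{\H}{{\mathcal H}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{hypothesis}{Hypothesis}

\title{A short proof of the orbital stability of the Degasperis-Procesi peakon and antipeakon-peakon trains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khorbatly and Molinet proved that the Degasperis-Procesi peakon, and well-ordered trains of antipeakons and peakons, are orbitally stable among data whose momentum density is negative to the left of some point and positive to its right. We give a short proof of both theorems. Near a peakon, the slope bound $u_x\ge-|u|$ already implies the inequality of Lin and Liu between the two conservation laws, so the evolution of the momentum density does not have to be estimated. As a result, the smallness conditions no longer depend on the total variation of the momentum density.
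\end{abstract}

\maketitle

\section{Introduction}

The Degasperis-Procesi equation (DP)
$$
u_t-u_{txx}+4uu_x=3u_xu_{xx}+uu_{xxx},\qquad (t,x)\in\R_+\times\R,
$$
was singled out in \cite{DP} by an integrability test. Like the Camassa-Holm equation, it is completely integrable \cite{DHH} and models shallow water waves \cite{CL}. We work with its weak form
\begin{equation}\label{DP}
u_t+uu_x+\frac32P_x=0,\qquad P=(1-\partial_x^2)^{-1}u^2=\frac12e^{-|\cdot|}*u^2 .
\end{equation}
It is solved by $\varphi_c(x-ct)$, where $\varphi_c=ce^{-|\cdot|}$. These waves are the \emph{peakons} ($c>0$) and the \emph{antipeakons} ($c<0$).

To a function $u$ one attaches the momentum density $y=u-u_{xx}$ and the smoother function $v=(4-\partial_x^2)^{-1}u=\frac14e^{-2|\cdot|}*u$. The flow conserves
$$
E(u)=\int_\R e(u),\quad\text{where } e=e(u)=4v^2+5v_x^2+v_{xx}^2,\qquad\text{and}\qquad F(u)=\int_\R u^3 .
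$$
For $u=\varphi_c$ one has $E=c^2/3$ and $F=2c^3/3$, and $v$ is the smooth peakon
$$
\rho_c=\frac c3e^{-|\cdot|}-\frac c6e^{-2|\cdot|}.
$$

Adapting the method of Constantin and Strauss \cite{CS}, Lin and Liu \cite{LL} proved that the peakon is stable among data with $y\ge0$. Kabakouala simplified their proof \cite{K1} and extended it to trains of peakons \cite{K2}. These proofs rest on the inequality
\begin{equation}\label{LLineq}
18ME(u)-F(u)\ge72M^3,\qquad M=\max v .
\end{equation}
It holds as soon as a certain function $h$, equal to $u+12v-6|v_x|$ near the crest, is bounded by $18M$. In \cite{K1} this bound is read off from $u\le6v$, which is a consequence of $y\ge0$.

Khorbatly and Molinet \cite{KM} treated momentum densities that are first negative and then positive. Here $u\le 6v$ can fail, and they recover it near the crest, approximately and for large times, by following the negative part of $y$ along the flow. This requires a decay estimate for that negative part, growth bounds for the total variation of $y$, and continuous dependence on the data to cover an initial time interval. For trains it also requires an additional monotonicity formula and an approximate solution. We know of no other proof of their results.

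None of these steps is needed. The solutions in question satisfy $u_x\ge-|u|$. This gives $u\le6v+3v_x$ wherever $u>0$, and the extra term is absorbed by $-6|v_x|$:
\begin{equation}\label{idea}
u+12v-6|v_x|\le18v+3v_x-6|v_x|\le18M .
\end{equation}
So \eqref{LLineq} holds near a peakon at every time and with no error term.

The inequality $u\le6v+3v_x$ is not new in itself. For $y\ge0$ it is contained in \cite[Section 2]{LL}, and the implication $u>6v+3v_x\Rightarrow u<0$ is used by Luo, Ye and Yin \cite{LYY} in their characterization of blow-up. The contribution here is its use in \eqref{idea}, and the shorter argument that results. The identities behind \eqref{LLineq} are those of \cite{LL}, and the use of the concavity of $v$ near the crest comes from \cite{K1}. For trains we follow the almost monotonicity method of Martel, Merle and Tsai \cite{MMT}, in the form given to it for peakons in \cite{EM1,EM2,K2,KM}. All these ingredients are proved below. The only result we quote is the global existence theorem, Proposition \ref{GWP}.

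To state the results, set $\|u\|_\H=\sqrt{E(u)}$. This is the Hilbert norm with Fourier weight $(1+k^2)/(4+k^2)$, so that
$$
\|u\|_\H\le\|u\|_{L^2}\le2\|u\|_\H .
$$
Let $Y$ be the space of $u\in L^2(\R)$ such that $u-u_{xx}$ belongs to the space $\M$ of finite Radon measures.

\begin{hypothesis}\label{hyp}
The function $u_0$ belongs to $Y$, and for some $x_0\in\R$ the negative and positive parts of $y_0=u_0-u_{0,xx}$ satisfy $\supp y_0^-\subset(-\infty,x_0]$ and $\supp y_0^+\subset[x_0,+\infty)$.
\end{hypothesis}

\begin{theorem}[Stability of a single peakon]\label{thm1}
Let $c>0$ and $0<\delta\le10^{-12}c$. Let $u$ be the solution of \eqref{DP} whose initial value $u_0$ satisfies Hypothesis \ref{hyp} and $\|u_0-\varphi_c\|_\H\le\delta$. Then for every $t\ge0$ the function $v(t)$ attains its maximum on $\R$ at exactly one point $\xi(t)$, and
\begin{equation}\label{main1}
\|u(t)-\varphi_c(\cdot-\xi(t))\|_\H\le\sqrt{10c\delta},\qquad
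\|u(t)-\varphi_c(\cdot-\xi(t))\|_{L^\infty}\le8c^{2/3}\delta^{1/3}.
\end{equation}
In particular, if $0<\eps<10^{-3}(1\wedge c^2)/(2+c)^3$, one may take $\delta=\eps^4$, and these two distances are at most $2(2+c)\eps$ and $8(2+c)^2\eps^{2/3}$ respectively.
\end{theorem}

For trains, fix $N_-,N_+\ge1$ and speeds $c_{-N_-}<\dots<c_{-1}<0<c_1<\dots<c_{N_+}$, and write
$$
\I=\{-N_-,\dots,-1,1,\dots,N_+\},\qquad R_z=\sum_{j\in\I}\varphi_{c_j}(\cdot-z_j)\quad\text{for }z\in\R^\I .
$$

\begin{theorem}[Stability of a train]\label{thm2}
There exist $B,L_0>0$ and $0<\eps_0<1$, depending only on the speeds, with the following property. Let $0<\eps<\eps_0$ and $L\ge L_0$. Let $u$ be the solution of \eqref{DP} whose initial value $u_0$ satisfies Hypothesis \ref{hyp} and
$$
\|u_0-R_{z^0}\|_\H\le\eps^4,\qquad\text{where } z_j^0-z_k^0\ge L\text{ for all } j>k \text{ in }\I .
$$
Then there is a $C^1$ map $\xi:\R_+\to\R^\I$ such that
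$$
\sup_{t\ge0}\|u(t)-R_{\xi(t)}\|_\H<B(\eps+L^{-1/8}),\qquad
\sup_{t\ge0}\|u(t)-R_{\xi(t)}\|_{L^\infty}\le B(\eps^{2/3}+L^{-1/12}).
$$
For $j>0$ (resp. $j<0$), $\xi_j(t)$ is the only point of maximum (resp. minimum) of $v(t)$ on $[\xi_j(t)-L/4,\xi_j(t)+L/4]$.
\end{theorem}

These statements contain Theorems 1 and 2 of \cite{KM}. There one also assumes $\|y_0\|_\M\le A$, the initial distance must be below a non-explicit $\delta\le\eps^4$ that depends on $A$, and $L_0$ depends on $A$ as well.

\section{Global well-posedness results}

The following result gives a meaning to ``the solution'' in the two theorems. It is due to Liu and Yin \cite{LY} for strong solutions and to Escher, Liu and Yin \cite{ELY} for weak ones, and it is also the starting point of \cite{KM}.

\begin{proposition}[\cite{LY,ELY}]\label{GWP}
If $u_0$ satisfies Hypothesis \ref{hyp}, then \eqref{DP} has a unique solution
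$$
u\in C(\R_+;H^1)\cap C^1(\R_+;L^2)\cap L^\infty_{loc}(\R_+;Y)
$$
with $u(0)=u_0$. For each $t\ge 0$, $u(t)$ satisfies Hypothesis \ref{hyp}, with a point $x_0$ depending on $t$.
\end{proposition}

The last assertion reflects the transport equation $y_t+uy_x+3u_xy=0$, which preserves the sign of $y$ along characteristics. Since $u=\frac12e^{-|\cdot|}*y$, it gives, almost everywhere,
$$
u-u_x=\int_{-\infty}^xe^{s-x}\,dy(s)\le0\quad\text{for }x<x_0,\qquad
u+u_x=\int_x^{\infty}e^{x-s}\,dy(s)\ge0\quad\text{for }x>x_0 .
$$
Hence $u(t)$ belongs for all $t\ge0$ to the cone
$$
X=\{u\in H^1(\R):\ u_x\ge-|u|\ \text{a.e.}\}.
$$
We make no further use of $y$. Note that $X$, the norm $\|\cdot\|_\H$ and equation \eqref{DP} are invariant under the reflection $\tilde u(x)=-u(-x)$, which exchanges peakons and antipeakons.

We use the conservation laws in local form. The computation is in the Appendix.

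\begin{lemma}\label{local}
A solution $u\in C(\R_+;H^1)\cap C^1(\R_+;L^2)$ of \eqref{DP} satisfies $v_{xt}=\frac12(u^2-P)$ and
$$
\partial_te+\partial_xf_1=0,\qquad\partial_t(u^3)+\partial_xf_2=0\qquad\text{in } C(\R_+;L^1),
$$
where
$$
f_1=\tfrac23u^3-4u^2v+4vP+v_xP_x,\qquad f_2=\tfrac34u^4+\tfrac94(P^2-P_x^2).
$$
Moreover $|P_x|\le P$, so that $f_2\ge0$. The functionals $E$ and $F$ are conserved.
\end{lemma}

\section{Some pointwise estimates}

The slope bound is used only through the next two lemmas.

\begin{lemma}\label{key}
If $u\in X$ and $u(x)>0$, then $u(x)\le6v(x)+3v_x(x)$.
\end{lemma}

\begin{proof}
The function $s\mapsto e^su(x+s)$ is nondecreasing as long as it is positive. It therefore stays positive, and $u(x+s)\ge e^{-s}u(x)$ for all $s\ge0$. From $v=\frac14e^{-2|\cdot|}*u$ we get
$$
2v(x)+v_x(x)=\int_0^\infty e^{-2s}u(x+s)\,ds\ge\frac{u(x)}3 . \qedhere
$$
\end{proof}

\begin{lemma}[$L^\infty$ approximation]\label{Linf}
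Let $u\in X$ and $\psi\in H^1\cap W^{1,\infty}$. Set $w=u-\psi$ and $\Lambda=\|\psi\|_{L^\infty}+\|\psi'\|_{L^\infty}$. Then
$$
\|w\|_{L^\infty}\le\max\bigl\{(24\Lambda)^{1/3}\|w\|_\H^{2/3},\ 5\|w\|_\H\bigr\}.
$$
The function $(4-\partial_x^2)^{-1}w$ and its derivative obey the same bound.
\end{lemma}

\begin{proof}
We have $-w_x\le|w|+\Lambda$, and
$$
w(x)^3=3\int_x^\infty w^2(-w_x),\qquad-w(x)^3=3\int_{-\infty}^xw^2(-w_x).
$$
Hence $\|w\|_{L^\infty}^3\le12(\|w\|_{L^\infty}+\Lambda)\|w\|_\H^2$. The bound follows on distinguishing whether $\|w\|_{L^\infty}\le\Lambda$ or not. The last assertion holds because $\frac14e^{-2|\cdot|}$ and its derivative have $L^1$ norm less than $1$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Since $(1-\partial_x^2)\varphi_c$ is $2c$ times the Dirac mass at $0$, we have $\langle u,\varphi_c(\cdot-z)\rangle_\H=2c\,v(z)$. This gives the quadratic identity of \cite{LL}:
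\begin{equation}\label{quad}
\|u-\varphi_c(\cdot-z)\|_\H^2=E(u)-\frac{c^2}3-4c\Bigl(v(z)-\frac c6\Bigr).
\end{equation}
It remains to control the height of $v$.

Given $u\in H^1$ and a critical point $\xi$ of $v$, set $M=v(\xi)$ and
$$
\sigma=\sgn(\xi-x),\qquad b=6v-3\sigma v_x,\qquad g=b-u,\qquad h=u+2b ,
$$
$$
W=18M\bigl(\sigma(6v^2+3v_x^2)-4vv_x\bigr)-\frac\sigma3b^3 .
$$
The functions $g$ and $h$ are those of \cite{LL}. The next lemma combines the two integral identities of that paper, with a weight that will serve for trains.

\begin{lemma}\label{identity}
If $\Phi\in C^1(\R)$ is bounded and has bounded derivative, then
$$
\int_\R(18Me-u^3)\Phi=72M^3\Phi(\xi)+\int_\R(18M-h)g^2\Phi-\int_\R W\Phi' .
$$
\end{lemma}

\begin{proof}
On each side of $\xi$, the relation $u=4v-v_{xx}$ gives $g=2v+v_{xx}-3\sigma v_x$ and $3u=2b+\sigma b_x$. Therefore
$$
g^2=e-\partial_x\bigl(\sigma(6v^2+3v_x^2)-4vv_x\bigr),\qquad
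hg^2=u^3+b^2(2b-3u)=u^3-\frac\sigma3\partial_x(b^3),
$$
and so $18Me-u^3=(18M-h)g^2+W_x$ for $x\ne\xi$. Multiply by $\Phi$ and integrate by parts on the two half-lines. Since $v_x(\xi)=0$, the boundary values are $W(\xi^-)=36M^3$ and $W(\xi^+)=-36M^3$.
\end{proof}

We say that $u$ is \emph{$\eta$-close to $\varphi_c(\cdot-z)$ on a set $J$} if the three functions $|u-\varphi_c(\cdot-z)|$, $|v-\rho_c(\cdot-z)|$ and $|v_x-\rho_c'(\cdot-z)|$ are at most $\eta$ on $J$.

\begin{lemma}\label{crest}
Let $c>0$ and $0<\eta\le c/200$. Suppose that $u\in X$ is $\eta$-close to $\varphi_c(\cdot-z)$ on a set $J$ containing $V=[z-\frac12,z+\frac12]$. Then:
\begin{itemize}
\item[(i)] $v_{xx}\le-c/100$ on $V$, and $v$ has exactly one critical point $\xi$ in $V$. It satisfies $|\xi-z|\le100\eta/c$ and $|M-c/6|\le\eta$, and it is the only point of maximum of $v$ on $J$.
\item[(ii)] $h\le18M$ on $J$.
\end{itemize}
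\end{lemma}

\begin{proof}
By homogeneity and translation, assume $c=1$ and $z=0$. With $s=e^{-|x|}=\varphi_1(x)$,
$$
\rho_1=\tfrac16\bigl(1-(1-s)^2\bigr),\qquad\rho_1'=-\tfrac13\sgn(x)\,s(1-s),\qquad\rho_1''=\tfrac13s(1-2s).
$$
Note that $s>0.6$ on $V$ and $s<0.61$ outside $V$.

(i) On $V$ we have $v_{xx}=4v-u\le\rho_1''+5\eta\le-0.04+0.025<-0.01$. As $|v_x(0)|\le\eta$, the function $v_x$ has exactly one zero $\xi$ in $V$, and $|\xi|\le100\eta$. This is the only point of maximum of $v$ on $V$, and $\frac16-\eta\le v(0)\le M\le\frac16+\eta$. On $J\setminus V$ we have $v\le\frac16-0.025+\eta<M$.

(ii) Recall that $h=u+12v-6\sigma v_x$. On $V$ we have $u>0$ and, by concavity, $\sigma v_x=|v_x|$. Lemma \ref{key} then gives
$$
h\le18v+3v_x-6|v_x|\le18M .
$$
On $J\setminus V$ we have $\sigma=-\sgn(x)$, so that
$$
h\le\varphi_1+12\rho_1-6|\rho_1'|+19\eta=3s+19\eta<2<18M. \qedhere
$$
\end{proof}

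\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{Linf} with $\Lambda=2c$, a function of $X$ within $\H$-distance $10^{-5}c$ of $\varphi_c(\cdot-z)$ is $c/200$-close to it on $\R$. This applies to $u_0$. Write $u_0=\varphi_c+w_0$. Then
\begin{equation}\label{E0}
|E(u_0)-c^2/3|\le\delta(2c/\sqrt3+\delta)\le2c\delta .
\end{equation}
Since $\int\varphi_c^2w_0=c^2\int e^{-2|x|}w_0=2c\langle w_0,\varphi_c\rangle_\H$, the terms linear in $w_0$ cancel in $3cE-F$:
\begin{equation}\label{S0}
3cE(u_0)-F(u_0)=\frac{c^3}3+3c\|w_0\|_\H^2-\int_\R(3\varphi_c+w_0)w_0^2\le\frac{c^3}3+4c\delta^2 .
\end{equation}

Let $D(t)=\inf_z\|u(t)-\varphi_c(\cdot-z)\|_\H$, and consider a time $t$ such that $D(t)<10^{-5}c$. Lemma \ref{crest} applies with $J=\R$. Thus $v(t)$ has a unique point of maximum $\xi(t)$, the number $d=M-c/6$ satisfies $|d|\le c/200$, and $h\le18M$ everywhere. Lemma \ref{identity} with $\Phi=1$ now gives \eqref{LLineq}. By the conservation laws, \eqref{E0} and \eqref{S0},
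$$
72\Bigl(\frac c6+d\Bigr)^3\le18dE(u_0)+3cE(u_0)-F(u_0)\le6c^2d+36c\delta|d|+\frac{c^3}3+4c\delta^2 .
$$
This reads $36cd^2+72d^3\le36c\delta|d|+4c\delta^2$. The left side is at least $35cd^2$, so $|d|\le2\delta$. By \eqref{quad} and \eqref{E0},
$$
\|u(t)-\varphi_c(\cdot-\xi(t))\|_\H^2\le2c\delta+8c\delta=10c\delta .
$$

In particular, $D(t)<10^{-5}c$ implies $D(t)<\frac12 10^{-5}c$. Since $D$ is continuous and $D(0)\le\delta$, the above holds for all $t\ge0$. This is the first bound in \eqref{main1}, and the second follows from Lemma \ref{Linf}. Finally, for $\eps$ as in the statement we have $\eps^4\le10^{-12}c$, $\sqrt{10c}\,\eps^2\le2(2+c)\eps$ and $8c^{2/3}\eps^{4/3}\le8(2+c)^2\eps^{2/3}$.
\end{proof}

\section{Stability of a train of well-ordered antipeakons and peakons}

Let $u$ be as in Theorem \ref{thm2}. Set $c_0=0$ and
$$
\gamma=\frac14\min_{-N_-<j\le N_+}(c_j-c_{j-1}).
$$
In this section $C$, and the constants in $O(\cdot)$, depend only on the speeds. The conservation of $E$ and Lemma \ref{Linf} with $\psi=0$ show that
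\begin{equation}\label{bounded}
u(t),\ v(t),\ v_x(t),\ v_{xx}(t)\ \text{ are bounded by $C$ in } L^2\cap L^\infty\text{ for all }t\ge0 .
\end{equation}
We use a continuity argument with a radius $\alpha\in(0,1)$ that depends only on the speeds. First $\alpha$ is taken small and $L_0$ large, so that the number $\eta$ in \eqref{close} below is small. Then $\eps_0$ is taken small and $L_0$ is increased, in terms of $\alpha$.

\subsection{Control of the distance between the peakons}

For $z\in\R^\I$ with $z_j-z_k\ge L-2$ whenever $j>k$, set
$$
I_k=[z_k-L/4,z_k+L/4],\qquad J_j=\R\setminus\bigcup_{k\ne j}I_k\supset I_j .
$$
If $\|u(t)-R_z\|_\H\le\alpha$, then Lemma \ref{Linf} and the decay of the peakons give, with $\eta=C(\alpha^{2/3}+e^{-L/4})$,
\begin{equation}\label{close}
u(t)\text{ is $\eta$-close to }\varphi_{c_j}(\cdot-z_j)\text{ on }J_j\ \ (j\in\I),\qquad
|u|+|v|+|v_x|\le\eta\ \text{ outside }\bigcup_kI_k .
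\end{equation}
So Lemma \ref{crest} applies to each bump, directly if $j>0$ and after reflection if $j<0$.

At $t=0$ we may take $z=z^0$ and replace $\alpha$ by $\eps^4$. We obtain critical points $\xi_j^0$ of $v(0)$ with $|\xi_j^0-z_j^0|\le C(\eps^{8/3}+e^{-L/4})$. For $\eps_0$ small and $L_0$ large it follows that
\begin{equation}\label{start}
|\xi_j^0-z_j^0|\le\tfrac12,\qquad\|u_0-R_{\xi^0}\|_\H\le\alpha .
\end{equation}
Call $T\ge0$ \emph{admissible} if there is a continuous map $\xi:[0,T]\to\R^\I$ with $\xi(0)=\xi^0$ such that, for all $t\in[0,T]$ and $j\in\I$,
\begin{equation}\label{boot}
v_x(t,\xi_j(t))=0,\qquad|\xi_j(t)-z_j^0-c_jt|\le1+\gamma t,\qquad\|u(t)-R_{\xi(t)}\|_\H\le\alpha .
\end{equation}
By \eqref{start}, $T=0$ is admissible. Under \eqref{boot} we have $\xi_j(t)-\xi_k(t)\ge L-2$ for $j>k$, so \eqref{close} holds with $z=\xi(t)$. From now on $I_k$ and $J_j$ refer to this choice of $z$. The critical point given by Lemma \ref{crest} is then $\xi_j(t)$ itself.

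\begin{lemma}\label{speed}
If $T$ is admissible, the map $\xi$ is unique and of class $C^1$, and $|\dot\xi_j-c_j|\le\gamma$ on $[0,T]$. Each $\xi_j$ extends slightly beyond $T$ as a $C^1$ curve of zeros of $v_x$.
\end{lemma}

\begin{proof}
The function $v_x$ is $C^1$ in $(t,x)$, because $v_{xx}=4v-u$ and $v_{xt}=\frac12(u^2-P)$ are continuous. By Lemma \ref{crest}, $v_{xx}(t,\xi_j(t))\ne0$. The implicit function theorem gives uniqueness, regularity and the extension, together with
$$
\dot\xi_j=\frac{u^2-P}{2(u-4v)}\quad\text{at }(t,\xi_j(t)).
$$
At this point, \eqref{bounded} and \eqref{close} give $u=c_j+O(\eta)$, $v=c_j/6+O(\eta)$ and
$$
P=\frac12\int_\R e^{-|s|}c_j^2e^{-2|s|}\,ds+O(\eta)=\frac{c_j^2}3+O(\eta).
$$
Hence $\dot\xi_j=c_j+O(\eta)$.
\end{proof}

\subsection{Monotonicity property}

Fix an admissible $T$. Set $M_0=0$ and $M_j=v(T,\xi_j(T))$ for $j\in\I$. Since $M_j=c_j/6+O(\eta)$, we have $\gamma/2\le M_j-M_{j-1}\le C$ for $1\le j\le N_+$. For these $j$, and with $K=\sqrt L\ge 2$, define
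$$
\ell_j(t)=z_j^0-\frac L2+(c_j-2\gamma)t,\qquad
\Psi_j(t,x)=\frac1{1+e^{-(x-\ell_j(t))/K}},\qquad\Phi_j=\Psi_j-\Psi_{j+1},
$$
where $\Psi_{N_++1}=0$. Primes will denote $x$-derivatives. We have $\dot\ell_j\ge2\gamma$, $0\le\Phi_j\le1$ and $\Psi_j'=\Psi_j(1-\Psi_j)/K$.

By \eqref{boot}, each $\xi_k(t)$ is at distance at least $L/2-1+\gamma t$ from $\ell_j(t)$. It lies to the right of $\ell_j(t)$ if $k\ge j$ and to the left if $k<j$. So on $I_k$ both $|\Psi_j-\mathbf 1_{k\ge j}|$ and $K\Psi_j'$ are at most
$$
\theta(t)=e^{-(L/4-1+\gamma t)/K}\le\frac CK .
$$
In particular,
\begin{equation}\label{Phi}
|\Phi_j-\mathbf 1_{k=j}|\le C/K\ \text{ on }I_k\ \ (k\in\I),\qquad|\Phi_j'|\le1/K\ \text{ on }\R .
\end{equation}
Keeping the numbers $M_j$ fixed, we set, for $0\le t\le T$,
$$
\J(t)=\sum_{j=1}^{N_+}\int_\R(18M_je-u^3)\Phi_j
=18\sum_{j=1}^{N_+}(M_j-M_{j-1})\int_\R e\,\Psi_j-\int_\R u^3\Psi_1 .
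$$

\begin{proposition}\label{mono}
We have $\J(T)\le\J(0)+C/K$.
\end{proposition}

\begin{proof}
Let $\mu=|u|+|v|+|v_x|$. By Lemma \ref{local} we have $f_2\ge0$ and $|f_1|+|u|^3\le C\mu(u^2+P)$, and
\begin{align*}
\frac{d\J}{dt}&=18\sum_j(M_j-M_{j-1})\int_\R(f_1-\dot\ell_je)\Psi_j'+\int_\R(\dot\ell_1u^3-f_2)\Psi_1'\\
&\le\sum_j\int_\R\bigl(C\mu(u^2+P)-18\gamma^2e\bigr)\Psi_j' .
\end{align*}
On $\bigcup_kI_k$ we use $\Psi_j'\le\theta/K$, \eqref{bounded} and $\int P=\int u^2$. Elsewhere we use $\mu\le\eta$. This gives
$$
\int_\R\mu(u^2+P)\Psi_j'\le\frac{C\theta}K+\eta\int_\R(u^2+P)\Psi_j' .
$$
Since $|\Psi_j''|\le\Psi_j'/K$, we have $\Psi_j'(x+s)\le e^{|s|/2}\Psi_j'(x)$, and hence $\frac12e^{-|\cdot|}*\Psi_j'\le2\Psi_j'$. Also $u^2=(4v-v_{xx})^2\le5e$. Therefore
$$
\int_\R(u^2+P)\Psi_j'\le3\int_\R u^2\Psi_j'\le15\int_\R e\,\Psi_j' .
$$
For $\eta$ small we conclude that $d\J/dt\le C\theta(t)/K$. It remains to note that $\int_0^\infty\theta(t)\,dt/K=\theta(0)/\gamma\le C/K$.
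\end{proof}

\subsection{Localized estimates}

\begin{lemma}\label{ends}
We have
$$
\J(T)\ge\sum_{j=1}^{N_+}72M_j^3-\frac CK,\qquad
\J(0)=\sum_{j=1}^{N_+}\Bigl(6M_jc_j^2-\frac23c_j^3\Bigr)+O\Bigl(\eps^4+\frac1K\Bigr).
$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{identity} to $u(T)$ with $\xi=\xi_j(T)$ and $\Phi=\Phi_j(T)$. By \eqref{bounded}, $\|h\|_{L^\infty}+\|g\|_{L^2}+\|W\|_{L^1}\le C$. On $J_j$ we have $h\le18M_j$ by Lemma \ref{crest}. By \eqref{Phi}, $\Phi_j\le C/K$ outside $J_j$, $\Phi_j(\xi_j)=1+O(1/K)$ and $|\Phi_j'|\le1/K$. So the $j$th term of $\J(T)$ is at least $72M_j^3-C/K$.

In the $j$th term of $\J(0)$, replacing $u_0$ by $R_{z^0}$ costs $O(\eps^4)$, since both are bounded in $L^2\cap L^\infty$. Now expand $e(R_{z^0})$ and $R_{z^0}^3$. A product involving two different peakons $k\ne l$ contributes at most $C\int e^{-|x-z_k^0|-|x-z_l^0|}\,dx=O(Le^{-L})$. The terms involving only the $k$th peakon have $L^1$ norm $O(e^{-L/2})$ outside $I_k$. By \eqref{Phi}, they contribute
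$$
\mathbf 1_{k=j}\bigl(18M_jE(\varphi_{c_j})-F(\varphi_{c_j})\bigr)+O(1/K).
$$
Since $E(\varphi_c)=c^2/3$ and $F(\varphi_c)=2c^3/3$, the second estimate follows.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm2}}

Proposition \ref{mono} and Lemma \ref{ends} give
$$
72\sum_{j=1}^{N_+}\Bigl(M_j-\frac{c_j}6\Bigr)^2\Bigl(M_j+\frac{c_j}3\Bigr)
=\sum_{j=1}^{N_+}\Bigl(72M_j^3-6M_jc_j^2+\frac23c_j^3\Bigr)\le C(\eps^4+L^{-1/2}).
$$
As $M_j>0$, we obtain for $j>0$
\begin{equation}\label{heights}
|M_j-c_j/6|\le C(\eps^2+L^{-1/4}).
\end{equation}
The reflected solution $-u(t,-x)$ satisfies \eqref{boot} with the speeds $-c_{-j}$, the initial positions $-z^0_{-j}$ and the curves $-\xi_{-j}$. The same argument therefore gives \eqref{heights} for $j<0$.

For $z=z^0$ and for $z=\xi(T)$,
$$
E(R_z)=2\sum_{j,k\in\I}c_j\rho_{c_k}(z_j-z_k)=\frac13\sum_{j\in\I}c_j^2+O(e^{-L}).
$$
Moreover $E(u(T))=E(u_0)=E(R_{z^0})+O(\eps^4)$. Expanding the square as in \eqref{quad}, we find
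$$
\|u(T)-R_{\xi(T)}\|_\H^2=E(u(T))-4\sum_{j\in\I}c_jM_j+E(R_{\xi(T)})
=4\sum_{j\in\I}c_j\Bigl(\frac{c_j}6-M_j\Bigr)+O(\eps^4+e^{-L}).
$$
By \eqref{heights}, every admissible $T$ thus satisfies
\begin{equation}\label{final}
\|u(T)-R_{\xi(T)}\|_\H\le C(\eps+L^{-1/8}).
\end{equation}
We take $\eps_0$ small and $L_0$ large so that the right side is at most $\alpha/2$.

Suppose that the supremum $T^*$ of the admissible times is finite. By Lemma \ref{speed} the map $\xi$ is Lipschitz, so it extends to $T^*$, and $T^*$ is admissible. Both inequalities in \eqref{boot} are strict at $T^*$: the first by \eqref{start} and $|\dot\xi_j-c_j|\le\gamma$, the second by \eqref{final}. The extension given by Lemma \ref{speed} then yields an admissible time larger than $T^*$, a contradiction.

Hence \eqref{final} holds for all $T\ge0$, and Lemma \ref{Linf} turns it into the $L^\infty$ bound. The last assertion of the theorem follows from Lemma \ref{crest}(i), since $I_j\subset J_j$. \qed

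\section{Appendix}

\subsection{Proof of Lemma \ref{local}}

The assumed regularity gives $v\in C^1(\R_+;H^2)$, $e,u^3\in C^1(\R_+;L^1)$ and $f_1,f_2\in C(\R_+;W^{1,1})$. This justifies the computations below with no smoothing.

Since $P_{xx}=P-u^2$, we have $u^2+3P=(4-\partial_x^2)P$. So \eqref{DP} reads $v_t=-\frac12P_x$, and $v_{xt}=\frac12(u^2-P)$. It follows that
$$
e_t=-4vP_x+5v_x(u^2-P)+v_{xx}(u^2)_x-v_{xx}P_x .
$$
Using $v_{xx}=4v-u$ in the third term and $P_{xx}=P-u^2$ in the fourth,
$$
v_{xx}(u^2)_x=\bigl(4u^2v-\tfrac23u^3\bigr)_x-4u^2v_x,\qquad
-v_{xx}P_x=-(v_xP_x)_x+v_x(P-u^2).
$$
The terms in $u^2v_x$ cancel and the terms in $vP_x$ and $v_xP$ add up to $-4(vP)_x$. Hence $e_t=-\partial_xf_1$. Next,
$$
(u^3)_t=-3u^3u_x-\tfrac92(P-P_{xx})P_x=-\partial_xf_2 .
$$
Finally, $|P_x|\le P$ because $P=\frac12e^{-|\cdot|}*u^2$. Integrating the two local laws over $\R$ gives the conservation of $E$ and $F$. \qed

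\begin{thebibliography}{99}

\bibitem{CL} A. Constantin and D. Lannes, \emph{The hydrodynamical relevance of the Camassa-Holm and Degasperis-Procesi equations}, Arch. Ration. Mech. Anal. \textbf{192} (2009), 165--186.

\bibitem{CS} A. Constantin and W. Strauss, \emph{Stability of peakons}, Comm. Pure Appl. Math. \textbf{53} (2000), 603--610.

\bibitem{DHH} A. Degasperis, D. D. Holm and A. N. W. Hone, \emph{A new integrable equation with peakon solutions}, Theoret. and Math. Phys. \textbf{133} (2002), 1463--1474.

\bibitem{DP} A. Degasperis and M. Procesi, \emph{Asymptotic integrability}, in Symmetry and Perturbation Theory (Rome, 1998), World Scientific, 1999, 23--37.

\bibitem{EM1} K. El Dika and L. Molinet, \emph{Stability of multipeakons}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 1517--1532.

\bibitem{EM2} K. El Dika and L. Molinet, \emph{Stability of multi antipeakon-peakons profile}, Discrete Contin. Dyn. Syst. Ser. B \textbf{12} (2009), 561--577.

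\bibitem{ELY} J. Escher, Y. Liu and Z. Yin, \emph{Global weak solutions and blow-up structure for the Degasperis-Procesi equation}, J. Funct. Anal. \textbf{241} (2006), 457--485.

\bibitem{K1} A. Kabakouala, \emph{A remark on the stability of peakons for the Degasperis-Procesi equation}, arXiv:1601.06994.

\bibitem{K2} A. Kabakouala, \emph{Stability in the energy space of the sum of $N$ peakons for the Degasperis-Procesi equation}, arXiv:1601.07674.

\bibitem{KM} B. Khorbatly and L. Molinet, \emph{On the orbital stability of the Degasperis-Procesi antipeakon-peakon profile}, arXiv:1912.10895.

\bibitem{LL} Z. Lin and Y. Liu, \emph{Stability of peakons for the Degasperis-Procesi equation}, Comm. Pure Appl. Math. \textbf{62} (2009), 125--146; arXiv:0712.2007.

\bibitem{LY} Y. Liu and Z. Yin, \emph{Global existence and blow-up phenomena for the Degasperis-Procesi equation}, Comm. Math. Phys. \textbf{267} (2006), 801--820.

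\bibitem{LYY} Z. Luo, W. Ye and Z. Yin, \emph{A sharp criterion for finite-time blow-up and global existence in the Degasperis-Procesi equation}, arXiv:2611.39877.

\bibitem{MMT} Y. Martel, F. Merle and T.-P. Tsai, \emph{Stability and asymptotic stability in the energy space of the sum of $N$ solitons for subcritical gKdV equations}, Comm. Math. Phys. \textbf{231} (2002), 347--373.

\end{thebibliography}

\end{document}
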